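\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newcommand{\reals}{\mathbb{R}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\corr}{Corr}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\IG}{InverseGamma}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp Convergence Complexity of Gibbs Samplers for Bayesian Shrinkage Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Rajaratnam and Sparks showed that the Gibbs sampler for regression with $n$ observations, $p$ predictors and a Gaussian prior converges at the rate $p/(n+p-2)$. They proposed that shrinkage priors obey the same law. We determine the convergence complexity of the Bayesian lasso up to universal constants. For every design, response and penalty, the usual three-step sampler has relaxation time $O(n+p/n)$, and the blocked two-step sampler has relaxation time $O(n)$, whatever the dimension. Both bounds are attained. The three-step relaxation time is also at least of order $p/n$ for every data set. Thus the proposed law gives the correct order of the relaxation time for all data when $p\ge n^2$, and fails for some data when $p=o(n^2)$. The upper bounds hold with the same constants for a class of priors that includes the elastic net and the log-concave bridge priors. The best previous bound for the two-step lasso sampler was of order $p^2(n+p)^2$, up to logarithms.
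\end{abstract}

\section{Introduction}

Bayesian shrinkage regression is usually fitted by Gibbs sampling, often with many more predictors than observations. It is therefore important to know how the required number of iterations depends on the sample size~$n$ and the dimension~$p$. \citet{rs} called this dependence \emph{convergence complexity}. Their central result (Theorem~3.1) states that, under a Gaussian prior on the coefficients, the total variation distance to the posterior decays like $\{p/(n+p-2)\}^k$. For the Bayesian lasso and related models they proved a lower bound on one autocorrelation, with a data-dependent correction factor (Theorem~4.1). On numerical evidence they proposed that $p/(n+p-2)$ is the convergence rate for these models too.

Upper bounds for such models have been much weaker. \citet{kh} proved that the three-step lasso sampler of \citet{pc} is geometrically ergodic, and \citet{rskz} did the same for a blocked two-step version. These drift and minorization arguments give bounds on the number of iterations that are exponential in $n$ and~$p$. The first polynomial bound, and the best that we know of, is due to \citet{lz}. For polynomially bounded data, they showed that the two-step lasso sampler mixes from a warm start in $O\{p^2(p\log p+n\log n)^2\}$ iterations. \citet{cq} obtained polynomial bounds for lasso models with other log-concave likelihoods.

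In this paper, we obtain the optimal orders, with no conditions on the design. The worst-case relaxation time of the Bayesian lasso is of order $n+p/n$ for the three-step sampler and of order $n$ for the two-step sampler. When $p\ge n^2$, the three-step relaxation time is of order $p/n$ for \emph{every} data set and every prior in a class containing the lasso and the elastic net. This extends the main theorem of \citet{rs}, up to constants, from the Gaussian prior to the whole class, in the largest range of $(n,p)$ for which that is possible.

Like \citet{lz}, we work with $(\beta/\sigma,1/\sigma)$ and compare the posterior with the prior. Our proof differs in that it inserts a further latent variable between each coefficient and its variance. The posterior of these variables is log-concave on an orthant, and the data can alter its shape only by factors $e^{O(n)}$. We turn this into a weighted Poincar\'e inequality by needle decomposition. The use of needles to deduce isoperimetry from concentration is due to \citet{klartag}, who reproved a theorem of \citet{milman} in this way.

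Section~\ref{sec:prelim} defines the measures of convergence that we use. Section~\ref{sec:main} presents the model and the results, and Section~\ref{sec:disc} discusses their scope. All proofs are in the supplemental sections.

\section{Preliminaries}\label{sec:prelim}

Throughout, $c$ and $K$ denote positive universal constants that may change from line to line, and $\asymp$ denotes equality up to such constants.

\subsection{Convergence Rates and Relaxation Times}

Let $(Z_k)$ be a Markov chain with stationary distribution~$\pi$. Its forward operator $Ff(z)=E\{f(Z_1)\mid Z_0=z\}$ acts on the space $L^2_0(\pi)$ of square-integrable functions with mean zero. We consider the norm $\|F\|$, the asymptotic rate~$r$ and the relaxation time~$T$, where
\[
r=\lim_{k\to\infty}\|F^k\|^{1/k},\qquad T=\min\{k:\|F^k\|\le1/2\}.
\]
Clearly $r\le\|F\|$ and $T\le K/(1-\|F\|)$. If $Z_0$ has density $g$ with respect to~$\pi$, and $\pi_k$ is the law of $Z_k$, then
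\begin{equation}\label{eq:tv}
d_{\mathrm{TV}}(\pi_k,\pi)\le\tfrac12\|g\|\,\|F\|^k .
\end{equation}
In particular, a start with $g\le\eta$ requires $O\{\log(\eta/\varepsilon)/(1-\|F\|)\}$ iterations for accuracy~$\varepsilon$.

\subsection{Gibbs Sampling and Projections}

Each step of a Gibbs sampler acts on $L_0^2(\pi)$ as a conditional expectation, so $F$ is a product of orthogonal projections \citep{lwk}. The following consequence of a known telescoping argument \citep[compare][]{gao} gives lower bounds without reversibility.

\begin{lem}\label{lem:proj}
Let $F=Q_1\cdots Q_m$ be a product of orthogonal projections. If $\|f\|=1$ and $\sum_i\|f-Q_if\|^2\le\delta$, then $T\ge1/(3\delta)$.
\end{lem}

\section{Bayesian Shrinkage Regression}\label{sec:main}

Consider the framework of Section~4 of \citet{rs}, with independent local variances:
\begin{equation}\label{eq:model}
\begin{aligned}
Y\mid\beta,\sigma^2&\sim N_n(X\beta,\sigma^2I_n), &\qquad \beta\mid\sigma^2,\tau&\sim N_p(0,\sigma^2D_\tau),\\
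\pi(\sigma^2)&\propto1/\sigma^2, &\tau_j&\sim\Pi_j\ \text{independently}.
\end{aligned}
\end{equation}
Here $D_\tau=\mathrm{Diag}(\tau_1,\dots,\tau_p)$, each $\Pi_j$ is a probability measure on $(0,\infty)$, the matrix $X$ has columns $X_1,\dots,X_p$, and $Y\ne0$. Put
\[
A_\tau=X^TX+D_\tau^{-1},\quad \tilde\beta_\tau=A_\tau^{-1}X^TY,\quad M_\tau=I_n+XD_\tau X^T,\quad C_\tau=Y^TM_\tau^{-1}Y\le\|Y\|_2^2 .
\]
The \emph{three-step sampler} draws
\begin{align*}
\tau_k&\sim\pi(\tau\mid\beta_{k-1},\sigma^2_{k-1},Y),\\
\beta_k&\sim N_p(\tilde\beta_{\tau_k},\,\sigma_{k-1}^2A_{\tau_k}^{-1}),\\
\sigma_k^2&\sim\IG\Big\{\tfrac{n+p}2,\ \tfrac12\big(\|A_{\tau_k}^{1/2}(\beta_k-\tilde\beta_{\tau_k})\|_2^2+C_{\tau_k}\big)\Big\}.
\end{align*}
The \emph{two-step sampler} draws $\tau_k$ in the same way, then $\sigma_k^2\sim\IG(n/2,C_{\tau_k}/2)$, and then $\beta_k\sim N_p(\tilde\beta_{\tau_k},\sigma_k^2A_{\tau_k}^{-1})$.

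Let $P_\tau,P_\beta,P_\sigma,P_{\beta\sigma}$ be the posterior conditional expectations that integrate out the indicated variables. The forward operators of the two samplers are
\[
F_3=P_\tau P_\beta P_\sigma,\qquad F_2=P_\tau P_{\beta\sigma}.
\]
We write $r_3,T_3$ and $r_2,T_2$ for their asymptotic rates and relaxation times.

\subsection{Special Cases: Lasso, Elastic Net, \& Bridge}

Let $\pi_j$ be the marginal prior density of $\phi_j=\beta_j/\sigma$. Our only hypothesis is the following.

\begin{assum}\label{as}
For each $j$, the function $-\pi_j'$ is log-concave on $(0,\infty)$.
\end{assum}

The Bayesian lasso takes $\Pi_j$ exponential with rate $\lambda/2$, so that $\pi_j(x)\propto e^{-\sqrt\lambda|x|}$. It satisfies Assumption~\ref{as}. So do the Gaussian prior, the elastic net $\pi_j(x)\propto\exp(-\sqrt{\lambda_1}|x|-\lambda_2x^2/2)$, and the bridge prior $\pi_j(x)\propto\exp(-\lambda|x|^a)$ with $1\le a\le2$, which is a normal scale mixture \citep{west}. The hyperparameters are arbitrary and may vary with~$j$.

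\subsection{Convergence Rates}

Our main result is the following.

\begin{thm}\label{thm:upper}
There is a universal constant $c>0$ such that, for all $n,p\ge1$, all $X$, all $Y\neq0$ and all priors satisfying Assumption~\ref{as},
\[
\|F_3\|\le1-\frac{c}{n+p/n},\qquad \|F_2\|\le1-\frac cn .
\]
\end{thm}

The two terms in $n+p/n$ have different sources. The term $p/n$ is the cost of updating $\sigma^2$ conditionally on $\beta$, and it is always present.

\begin{thm}\label{thm:lower}
Let $n\ge5$. For all data and all priors in~\eqref{eq:model} that give a proper posterior, the stationary three-step sampler satisfies
\[
\|F_3\|\ge\corr(\sigma_k^2,\sigma_{k+1}^2)\ge\frac p{n+p-2},\qquad
T_3\ge\frac{n+p-2}{3(n-2)},\qquad r_3\ge e^{-n^2/(2p)} .
\]
\end{thm}

The autocorrelation bound is Theorem~4.1 of \citet{rs} without its correction factor. The term $n$ is the cost of moving a strong signal between collinear predictors, and blocking does not remove it.

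\begin{thm}\label{thm:example}
Consider the Bayesian lasso with $p\ge2$. Suppose that $X_1=X_2=Y$, that $\|Y\|_2^2\ge\lambda$, and that the other columns of $X$ vanish. Then $T_2\ge cn$, $T_3\ge cn$ and $r_2\ge1-K/n$.
\end{thm}

The three theorems immediately give matching bounds.

\begin{cor}\label{cor:sharp}
Let $n\ge5$ and $p\ge2$.
\begin{enumerate}
\item[(a)] For the Bayesian lasso with any $\lambda>0$,
\[
\sup_{X,Y}T_3\asymp n+\frac pn,\qquad \sup_{X,Y}T_2\asymp n,\qquad \inf_{X,Y}(1-r_2)\asymp\frac1n .
\]
\item[(b)] If $p\ge n^2$, then for all data and all priors satisfying Assumption~\ref{as},
\[
T_3\asymp\frac pn,\qquad 1-\|F_3\|\asymp1-\frac p{n+p-2}.
\]
\end{enumerate}
\end{cor}

There is thus a transition at $p\asymp n^2$. Above it, the relaxation time has the same order as under the Gaussian prior, regardless of the data and the shrinkage prior. Below it, part~(a) shows that no such statement holds.

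\subsection{Convergence in Total Variation}

The next result gives a bound of the form used by \citet{rs}, and a fully quantitative bound from a starting distribution that is easy to simulate.

\begin{cor}\label{cor:tv}
Suppose that Assumption~\ref{as} holds.
\begin{enumerate}
\item[(a)] Start from any $(\beta_0,\sigma_0^2)$ such that no coordinate of $\beta_0$ is zero. Then there is $M<\infty$ such that, for all $k\ge1$, the distance $d_{\mathrm{TV}}(\pi_k,\pi)$ is at most $M\{1-c/(n+p/n)\}^k$ for the three-step sampler and at most $M(1-c/n)^k$ for the two-step sampler.
\item[(b)] Draw $\tau_0$ from its prior and then $(\beta_0,\sigma_0^2)$ from $\pi(\beta,\sigma^2\mid\tau_0,Y)$. Let $0<\varepsilon<1/2$. Then $d_{\mathrm{TV}}(\pi_k,\pi)\le\varepsilon$ once $k\ge K(n^2+p)\log(n/\varepsilon)$ for the three-step sampler, and once $k\ge Kn^2\log(n/\varepsilon)$ for the two-step sampler.
\end{enumerate}
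\end{cor}

The two-step bound in~(b) does not depend on $p$, the data or the hyperparameters. The corresponding bound of \citet{lz}, from their feasible start, is of order $p^2(n+p)^3$ up to logarithms.

\begin{rem}
A flat intercept that is integrated out replaces $n$ by $n-1$ after projection. A prior $\sigma^2\sim\IG(a/2,s/2)$ with integer $a\ge1$ amounts to $a$ further observations with zero covariates and sum of squares~$s$. Our upper bounds then hold with $n+a$ in place of~$n$.
\end{rem}

\subsection{Characterization of Convergence}\label{sec:char}

We now describe the inequality behind Theorem~\ref{thm:upper}. A standard normal variable is distributed as $RU$, where $R\sim\chi_3$ and $U$ is uniform on $(-1,1)$ and independent of~$R$. We may therefore generate the prior by
\begin{equation}\label{eq:aug}
\ell_j=\sqrt{\tau_j}\,R_j,\qquad \phi_j=\ell_jU_j ,
\end{equation}
with independent copies $R_j,U_j$. This is Khinchine's representation of the unimodal law of~$\phi_j$. We call the $\ell_j$ \emph{radii}; they are used only in the analysis.

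Put $\rho=1/\sigma$ and let $\mu$ be the posterior law of $(\ell,\rho)$. The likelihood involves only $(\phi,\rho)$. Hence, given $(\ell,\phi,\rho,Y)$, the $\tau_j$ are independent and have their prior conditional laws given~$\ell_j$. Define
\[
w_j(x)=E(1/\tau_j\mid\ell_j=x),\qquad J_j(x)=w_j(x)+x^{-2}.
\]
We will see that $J_j$ bounds the Fisher information that $\tau_j$ carries about~$\ell_j$. For the lasso with $\lambda=1$, one has $J_j(x)=1/x+2/x^2$.

\begin{thm}\label{thm:poincare}
Under Assumption~\ref{as}, every bounded $C^1$ function $h$ on $(0,\infty)^{p+1}$ satisfies
\[
\var_\mu(h)\le K\,E_\mu|\nabla h|_*^2,\qquad\text{where}\quad
|\nabla h|_*^2=n\sum_{j=1}^p\frac{(\partial_{\ell_j}h)^2}{J_j(\ell_j)}+\frac{\rho^2}n(\partial_\rho h)^2 .
\]
\end{thm}

The first term accounts for the $n$ in Theorem~\ref{thm:upper}. The second accounts for $p/n$, because $\beta$ carries Fisher information $2p$ about $\log\rho$.

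\section{Discussion and Conclusions}\label{sec:disc}

\subsection{Summary of Results on Convergence Rates}

The table lists orders of the relaxation time. The upper bounds hold under Assumption~\ref{as}, and the last column refers to the lasso.
\begin{center}
\begin{tabular}{lccc}
\toprule
Sampler&Lower bound, all data&Upper bound, all data&Worst case\\\midrule
Three-step&$1+p/n$&$n+p/n$&$n+p/n$\\
Two-step&$1$&$n$&$n$\\\bottomrule
\end{tabular}
\end{center}
In particular, blocking removes all dependence on the dimension. For $p\gg n^2$ it provably reduces the relaxation time on every data set, in agreement with the experiments of \citet{rskz}.

\subsection{Limitations}

Some hypothesis on the prior is needed. Take the spike-and-slab prior $\tau_1\in\{1,\kappa\}$ with equal weights, $p=1$ and $X=0$. As $\kappa\to\infty$, the value of $\phi_1$ determines $\tau_1$ with probability tending to one. Lemma~\ref{lem:proj} then shows that $T_2,T_3\to\infty$ with $n$ and $p$ fixed.

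Two questions remain open. First, the three-step sampler is not reversible, and our matching lower bounds concern its norm and relaxation time. For its asymptotic rate we have proved
\[
\frac c{n+p/n}\le1-r_3\le\frac{n^2}{2p}.
\]
This gives the exact order $1/p$ for fixed~$n$, but not the dependence on~$n$. Second, the bounds in Corollary~\ref{cor:tv}(b) exceed the worst-case relaxation times by a factor $n\log(n/\varepsilon)$. We do not know whether the factor $n$ is necessary.

\appendix
\part*{Supplemental Sections}

\section{Preliminaries}

\begin{proof}[Proof of Lemma~\ref{lem:proj}]
Let $f_0=f$, and let $f_i=Q^{(i)}f_{i-1}$ run through the $mk$ projections in $F^k$. Put $x=\|F^kf\|$. The vector $f_{i-1}-f_i$ is orthogonal to the range of $Q^{(i)}$, and $\sum_i\|f_{i-1}-f_i\|^2=1-x^2$. Hence
\[
1-x\le\langle f,f-F^kf\rangle=\sum_i\langle f-Q^{(i)}f,\,f_{i-1}-f_i\rangle\le\sqrt{k\delta}\,\sqrt{1-x^2}.
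\]
If $x\le1/2$, then $k\delta\ge(1-x)/(1+x)\ge1/3$.
\end{proof}

\subsection{Results from the Literature}

We use Pr\'ekopa's theorem that marginals of log-concave functions are log-concave, and the entropy inequality $E_\nu g\le\KL(\nu\|\gamma)+\log E_\gamma e^g$. We also need the following three results.

\begin{lem}[Needle decomposition]\label{lem:needle}
Let $\|\cdot\|$ be a norm on $\reals^d$ whose square is smooth with positive-definite Hessian away from~$0$. Let $\nu$ be a probability density on $(0,\infty)^d$ with finite mean, and let $g$ be bounded with $E_\nu g=0$. Then there are a $1$-Lipschitz function $u$ and a representation $\nu=\int\nu_\alpha\,Q(d\alpha)$ as a mixture of probability measures, called needles, with the following properties for almost every~$\alpha$. First, $E_{\nu_\alpha}g=0$. Second, either $\nu_\alpha$ is a point mass, or it has density $\nu(x(t))j_\alpha(t)$ on a line $x(t)=x_\alpha+t\theta_\alpha$, where $\|\theta_\alpha\|=1$, $j_\alpha$ is log-concave, and $u(x(t))-t$ is constant on the support of~$\nu_\alpha$.
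\end{lem}

This is the case $N=\infty$, with curvature bound zero, of Theorems 1.1 and~1.2 of \citet{ohta}, which extend results of \citet{klartag} and \citet{cm}. Apply them with a smooth, positive, finite, log-concave reference density $\mathfrak m$ on $\reals^d$ that equals $\exp(-\sum_ix_i)$ on the orthant, and with the function $g\nu/\mathfrak m$. The factor $1/\mathfrak m$ is log-affine on the orthant and is absorbed into~$j_\alpha$.

\begin{lem}[\citealp{lpp}, Theorem 1.1]\label{lem:lpp}
If a random vector has independent coordinates with densities at most $b$, then its orthogonal projection onto any $k$-dimensional subspace has density at most $(\sqrt2\,b)^k$.
\end{lem}

\begin{lem}[\citealp{tal}; constants from \citealp{maurey}]\label{lem:tal}
Let $\nu$ have density $\prod_{j}\frac12e^{-|x_j|}$ on $\reals^p$, and let $B_1,B_2$ be the unit balls of $\|\cdot\|_1$ and $\|\cdot\|_2$. For every Borel set $A$ and $t>0$,
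\[
1-\nu(A+6\sqrt t\,B_2+9tB_1)\le e^{-t}/\nu(A).
\]
\end{lem}

\subsection{Log-Concave Measures in One and Two Dimensions}

Write $\dev_\nu(h)=\inf_aE_\nu|h-a|$. If $\nu(h=0)\ge1/4$, then $|a|\le4E_\nu|h-a|$ for every~$a$, and so
\begin{equation}\label{eq:dev}
E_\nu|h|\le5\dev_\nu(h).
\end{equation}
Let $q$ be a log-concave probability density that is positive exactly on an open interval~$I$, with distribution function~$\Phi$. Its \emph{local scale} is $s=\min(\Phi,1-\Phi)/q$. The function $\mathcal I=q\circ\Phi^{-1}$ is concave on $(0,1)$, since its derivative is $(\log q)'\circ\Phi^{-1}$ \citep{bobkov}. Therefore
\begin{equation}\label{eq:I}
\mathcal I(v')\ge\mathcal I(v)\min\Big\{\frac{v'}v,\frac{1-v'}{1-v}\Big\}\qquad(0<v,v'<1).
\end{equation}

\begin{lem}\label{lem:1d}
Let $Z$ have density $q$, and let $t\in I$.
\begin{enumerate}
\item[(a)] If $|t'-t|\le s(t)/3$, then $t'\in I$ and $q(t')\ge q(t)/2$.
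\item[(b)] $s(t)\le4E|Z-a|$ for every $a$.
\item[(c)] $\dev_q(h)\le E\{s(Z)|h'(Z)|\}$ for every locally Lipschitz $h$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v=\Phi(t)$ and $\kappa=\min(v,1-v)$. By~\eqref{eq:I}, $\frac12\le\mathcal I(v')/\mathcal I(v)\le\frac32$ when $|v'-v|\le\kappa/2$. Each of the two intervals of probability $\kappa/2$ adjoining $t$ thus has length at least $s(t)/3$, and (a) follows. Next, \eqref{eq:I} gives $s\le1/\{2\mathcal I(1/2)\}$ and $\sup q\le2\mathcal I(1/2)$. Since $E|Z-a|\ge1/(4\sup q)$, this proves~(b). For~(c), integrate $h'$ from the median and use Fubini's theorem.
\end{proof}

\begin{lem}\label{lem:2d}
Let $\nu$ be a probability density on $I\times(0,\infty)$ of the form $\rho^{n-1}\psi(t,\rho)$, with $\psi$ positive and log-concave. Let $s$ be the local scale of its $t$-marginal. For bounded $C^1$ functions~$h$,
\[
\dev_\nu(h)\le K\,E_\nu\big\{s(t)|\partial_th|+n^{-1/2}\rho|\partial_\rho h|\big\}.
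\]
For a density $\rho^{n-1}\psi(\rho)$ on $(0,\infty)$ with $\psi$ log-concave, the same bound holds without the first term.
\end{lem}

\begin{proof}
\emph{Step 1: measures on a line.} Consider a measure on a line with direction $(\theta_1,\theta_2)$, contained in a strip $I'\times(0,\infty)$ with $|I'|\le\delta$. Suppose that its density is $\rho^{n-1}$ times a log-concave function, and let $\tilde s$ be its local scale. By Lemma~\ref{lem:1d}(a), $\tilde s|\theta_1|\le3\delta$, and $x=\tilde s|\theta_2|/(3\rho)$ is less than~$1$. Compare the density at a point with its values at distance $\tilde s/3$ on either side. Part~(a) and log-concavity give $1/4\le(1-x^2)^{n-1}$, whence $nx^2\le1+\log4$. Thus the derivative of $h$ along the line satisfies
\[
\tilde s\,|h'|\le K\big\{\delta|\partial_th|+n^{-1/2}\rho|\partial_\rho h|\big\}.
\]
With Lemma~\ref{lem:1d}(c), this already proves the last assertion of the lemma.

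\emph{Step 2: strips.} Suppose that $|I|\le\delta$. After a translation, $I\subset(0,\infty)$. Subtract a median from~$h$. If $\nu(h>0)>0$, apply Lemma~\ref{lem:needle} with the Euclidean norm and $g=1\{h>0\}-\nu(h>0)$. As $g$ never vanishes, no needle is a point mass. On each needle, $h_+$ vanishes with probability at least~$1/2$. Apply \eqref{eq:dev}, Lemma~\ref{lem:1d}(c) and Step~1 to $h_+$ and average over needles. Doing the same for $h_-$ gives
\begin{equation}\label{eq:strip}
\dev_\nu(h)\le KE_\nu\big\{\delta|\partial_th|+n^{-1/2}\rho|\partial_\rho h|\big\}.
\end{equation}

\emph{Step 3: the general case.} Let $q$ and $\Phi$ refer to the $t$-marginal. Define $t_k$ by $\Phi(t_k)=2^{k-1}$ for $k\le0$ and $1-\Phi(t_k)=2^{-k-1}$ for $k\ge0$. Let $W_k=(t_{k-1},t_{k+1})\times(0,\infty)$. Then $\nu(W_k)\le2^{-|k|}$ and $\nu(W_k\cap W_{k+1})\ge2^{-|k|-2}$. On $W_k$ we have $\min(\Phi,1-\Phi)\ge2^{-|k|-2}$, and by~\eqref{eq:I} the density $q$ varies by a factor of at most~$4$. Hence $t_{k+1}-t_{k-1}\le16s(t)$ on~$W_k$. By~\eqref{eq:strip}, there are numbers $a_k$ with
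\[
\int_{W_k}|h-a_k|\,d\nu\le K\mathcal E_k,\qquad
\mathcal E_k=\int_{W_k}\big\{s|\partial_th|+n^{-1/2}\rho|\partial_\rho h|\big\}\,d\nu .
\]
Integrating over $W_k\cap W_{k+1}$ shows that $|a_{k+1}-a_k|\le K2^{|k|}(\mathcal E_k+\mathcal E_{k+1})$. Therefore
\[
E_\nu|h-a_0|\le\sum_k\big(K\mathcal E_k+2^{-|k|}|a_k-a_0|\big)\le K\sum_k\mathcal E_k .
\]
Each point lies in at most two of the $W_k$, and the lemma follows.
\end{proof}

\section{The Prior and Posterior of the Radii}

Assumption~\ref{as} is in force in this section and the next. By~\eqref{eq:aug}, the prior density of $\ell_j$ is
\begin{equation}\label{eq:gamma}
\gamma_j(x)=\sqrt{2/\pi}\;x^2\int\tau^{-3/2}e^{-x^2/(2\tau)}\,\Pi_j(d\tau)=-2x\,\pi_j'(x).
\end{equation}
Thus $\gamma_j(x)/x$ and $\gamma_j$ are log-concave, and $\gamma_j(x)/x^2$ is decreasing. Replacing $(X_j,\beta_j,\tau_j)$ by $(a_jX_j,\beta_j/a_j,\tau_j/a_j^2)$ does not affect any of our claims. We therefore assume that each $\gamma_j$ has median~$1$.

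Write $\gamma=\prod_j\gamma_j$ and $N_j(x)=-\log\int_x^\infty\gamma_j$. The function $N_j$ is convex and increasing, with $N_j(0)=0$ and $N_j(1)=\log2$.

\begin{lem}\label{lem:prior}
\begin{enumerate}
\item[(a)] Under the prior, $E\ell_j^{-3/2}\le K$ and $E\ell_j^k\le(Kk)^k$ for $k\ge1$. Also $E\tau_j^{-3/4}\le K$ and $E\tau_j^k\le(Kk)^{2k}$.
\item[(b)] $J_j$ is decreasing and $x^2J_j(x)\le9+4N_j(x)$. In particular, $x^2J_j(x)\le12$ for $x\le1$.
\item[(c)] The Fisher information at $x$ of the family of laws of $\tau_j$ given $\ell_j=x$ is at most $J_j(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
We drop the index~$j$. By convexity, $N(x)\ge x\log2$ for $x\ge1$, which bounds the positive moments of~$\ell$. Also $\gamma(1)=N'(1)/2\ge1/3$. Since $\gamma(x)/x^2$ decreases, $1\ge\int_0^x\gamma\ge x\gamma(x)/3$. The log-concave function $\gamma(x)/x$ is therefore at most $12$ at $x=1/2$ and at least $1/3$ at $x=1$. Hence it is at most $432$ on $(0,1/2)$, and $E\ell^{-3/2}\le K$. The bounds for $\tau$ follow from $E\ell^{2b}=E\tau^b\,ER^{2b}$.

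The law of $\tau$ given $\ell=x$ is proportional to $\tau^{-3/2}e^{-x^2/(2\tau)}\Pi(d\tau)$. Its score is $-x\{1/\tau-w(x)\}$, so its Fisher information is $x^2\var(1/\tau\mid\ell=x)=-xw'(x)$. In particular $w$ is nonincreasing. By~\eqref{eq:gamma},
\[
(\log\gamma)'=2/x-xw,\qquad 0\le-\{\log(\gamma/x)\}''=x^{-2}+w+xw'.
\]
The second relation is~(c). Convexity of $N$ gives $-(\log\gamma)'\le N'$. The first relation then yields $x^2w(x)\le2+xN'(x)\le2+N(2x)$. Hence $x^2w(x)\le x^2w(x/2)\le8+4N(x)$, which proves~(b).
\end{proof}

Let $f_\ell$ be the density of $\xi_\ell=\sum_j\ell_jU_jX_j+Z$, where $Z\sim N_n(0,I_n)$ is independent of the~$U_j$. It is smooth, positive, even and log-concave. Put
\[
\bar f=\int f_\ell\,\gamma(\ell)\,d\ell,\qquad G(\ell)=\int_0^\infty\rho^{n-1}f_\ell(\rho Y)\,d\rho .
\]
The posterior density of $(\ell,\rho)$ and that of $\ell$, which we denote by $\bar\mu$, are
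\[
\mu(\ell,\rho)\propto\rho^{n-1}\gamma(\ell)f_\ell(\rho Y),\qquad \bar\mu(\ell)\propto\gamma(\ell)G(\ell).
\]
Moreover,
\[
\gamma(\ell)f_\ell(y)\propto\prod_j\frac{\gamma_j(\ell_j)}{\ell_j}\int 1\{|\phi_j|<\ell_j\text{ for all }j\}\,e^{-\|y-X\phi\|_2^2/2}\,d\phi .
\]
By Pr\'ekopa's theorem this function is log-concave in $(\ell,y)$. Hence $\bar f$ and $\bar\mu$ are log-concave. The posterior is proper because $\bar f$ decays exponentially and $Y\ne0$.

Let $\Delta(\ell)=\det(I_n+XD_\ell^2X^T)^{-1/2}$. Then
\begin{equation}\label{eq:sandwich}
(2\pi e)^{-n/2}\Delta(\ell)\le f_\ell(0)=\max f_\ell\le\Delta(\ell).
\end{equation}
For the upper bound, note that $(I_n+XD_\ell^2X^T)^{-1/2}[XD_\ell,\ I_n]$ has orthonormal rows, and apply Lemma~\ref{lem:lpp} to $(U,Z)$ with $b=1/2$. For the lower bound, $-\log\max f_\ell$ is at most the entropy of $\xi_\ell$. This is at most the entropy of a Gaussian with covariance $I_n+XD_\ell^2X^T$.

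Let $\mathbf 1=(1,\dots,1)$ and $\omega_j=X_j^TM_{\mathbf1}^{-1}X_j$. Then $0\le\omega_j\le1$ and $\sum_j\omega_j\le n$. By the Cauchy--Binet formula, $\log\det M_\tau$ is convex in $(\log\tau_j)_j$. Its gradient at $\tau=\mathbf1$ is $(\omega_j)_j$, so
\begin{equation}\label{eq:lev}
\det M_\tau\ge\det M_{\mathbf1}\prod_j\tau_j^{\omega_j},\qquad
\Delta(\ell)\le\Delta(\mathbf1)\prod_j\ell_j^{-\omega_j}.
\end{equation}

The next two lemmas show that the influence of the data is limited by $n$ alone. The first uses level sets in the manner of \citet{km}.

\begin{lem}\label{lem:doubling}
If $\ell_j/2\le\ell_j'\le2\ell_j$ for all $j$, then $G(\ell')\le K^nG(\ell)$.
\end{lem}

\begin{proof}
Let $L=\{y:f_\ell(y)\ge e^{-n}f_\ell(0)\}$. This is a symmetric convex body; denote its norm by $\|\cdot\|_L$ and its volume by~$|L|$. Log-concavity gives $f_\ell(y)\le f_\ell(0)e^{n-n\|y\|_L}$, and clearly $f_\ell(0)|L|\le e^n$. Thus
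\[
Ee^{n\|\xi_\ell\|_L/2}\le f_\ell(0)\,e^n\,|L|\,n!\,(2/n)^n\le K^n .
\]
For convex $\Psi$, the quantity $E\Psi(\sum_ja_jU_jX_j+a_0Z)$ is even and convex in each $a_j$, hence nondecreasing in $|a_j|$. It follows that $Ee^{n\|\xi_{\ell'}\|_L/4}\le K^n$.

Fix $y$ and write the variable of integration as $(y+z)/2$. Then
\begin{align*}
K^n&\ge2^{-n}\int f_{\ell'}\Big(\frac{y+z}2\Big)e^{n\|y+z\|_L/8}\,dz
\ge2^{-n}f_{\ell'}(y)^{1/2}\int f_{\ell'}(z)^{1/2}e^{n\|y+z\|_L/8}\,dz\\
&\ge2^{-n}f_{\ell'}(y)^{1/2}\,e^{n\|y\|_L/8}\,f_{\ell'}(0)^{-1/2}.
\end{align*}
The last step uses the symmetry $z\mapsto-z$, convexity of $e^{n\|\cdot\|_L/8}$, and $\int f_{\ell'}^{1/2}\ge f_{\ell'}(0)^{-1/2}$. By~\eqref{eq:sandwich}, $f_{\ell'}(0)\le\Delta(\ell')\le2^n\Delta(\ell)\le K^nf_\ell(0)$. Hence $f_{\ell'}(y)\le K^nf_\ell(0)e^{-n\|y\|_L/4}$. Integrating along the ray through~$Y$ gives
\[
G(\ell')\le K^nf_\ell(0)\,\|Y\|_L^{-n}.
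\]
On the other hand, $G(\ell)\ge n^{-1}e^{-n}f_\ell(0)\|Y\|_L^{-n}$ by the definition of~$L$.
\end{proof}

\begin{lem}\label{lem:kl}
$\KL(\bar\mu\|\gamma)\le Kn$.
\end{lem}

\begin{proof}
The function $\Lambda(\rho)=\log\{\bar f(0)/\bar f(\rho Y)\}$ is convex and vanishes at~$0$. The posterior density of $\rho$ is proportional to $\rho^{n-1}e^{-\Lambda(\rho)}$. Integration by parts therefore gives $E_\mu\Lambda\le E_\mu(\rho\Lambda')=n$. By Jensen's inequality and Lemma~\ref{lem:prior}(a),
\[
\bar f(0)=(2\pi)^{-n/2}E_\Pi(\det M_\tau)^{-1/2}\ge(2\pi)^{-n/2}(\det M_{E\tau})^{-1/2}\ge c^n\Delta(\mathbf1),
\]
where $E_\Pi$ and $E\tau$ refer to the prior. Given $\rho$, the posterior density of $\ell$ relative to $\gamma$ is $f_\ell(\rho Y)/\bar f(\rho Y)$. Convexity of relative entropy and~\eqref{eq:sandwich} yield
\[
\KL(\bar\mu\|\gamma)\le E_\mu\log\frac{f_\ell(\rho Y)}{\bar f(\rho Y)}\le E_\mu\log\frac{\Delta(\ell)}{\Delta(\mathbf1)}+Kn .
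\]
In particular the relative entropy is finite, since $\Delta\le1$. By~\eqref{eq:lev}, Jensen's inequality and Lemma~\ref{lem:prior}(a),
\[
E_\gamma\{\Delta(\ell)/\Delta(\mathbf1)\}^{3/2}\le\prod_j(E_\gamma\ell_j^{-3/2})^{\omega_j}\le K^n .
\]
The entropy inequality now gives $E_\mu\log\{\Delta(\ell)/\Delta(\mathbf1)\}\le\frac23\KL(\bar\mu\|\gamma)+Kn$. Substituting this above proves the lemma.
\end{proof}

We next choose the norm that will guide the needle decomposition. Define the symmetric convex body
\[
\mathcal B=\sqrt n\,B_2+\Big\{b\in\reals^p:\sum_j\{|b_j|+N_j(|b_j|)\}\le n\Big\}.
\]
Fix a norm $\|\cdot\|$ as in Lemma~\ref{lem:needle} whose unit ball lies between $\mathcal B/2$ and~$\mathcal B$.

\begin{lem}\label{lem:norm}
\begin{enumerate}
\item[(a)] If $u$ is $1$-Lipschitz for $\|\cdot\|$, then $\dev_{\bar\mu}(u)\le K$.
\item[(b)] Let $a_0\ge1$. If $\|v\|\le a_0$ and $|v_j|\le\ell_j$ for all $j$, then
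\[
\sum_jv_j^2J_j(\ell_j)\le12\sum_jv_j^2/\ell_j^2+Ka_0^2n .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $S_j$ be the increasing map that sends the density $\frac12e^{-|x|}$ to $\gamma_j$, and let $S=(S_1,\dots,S_p)$. The derivative $S_j'(x)$ is the local scale of $\gamma_j$ at $S_j(x)$. So $S_j$ is $K$-Lipschitz by Lemma~\ref{lem:1d}(b). For $x\ge0$ we have $N_j(S_j(x))=x+\log2$, so $S_j$ is concave on $[0,\infty)$. Since $S_j$ is also positive and increasing, $S_j(x+d)-S_j(x)\le S_j(d)$ for all $x\in\reals$ and $d\ge0$. Consequently, the increment $z$ of $S_j$ over an interval of length $d\ge1$ satisfies
\begin{equation}\label{eq:incr}
z+N_j(z)\le Kd .
\end{equation}

Let $m$ be a median of $u$ under $\gamma$, and let $t\ge n$. By Lemma~\ref{lem:tal}, outside a set of probability $2e^{-t}$ we can write $x=x^0+a+b$ with $u(S(x^0))\le m$, $\|a\|_2\le6\sqrt t$ and $\|b\|_1\le9t$. Move the coordinates of $b$ with $|b_j|\le1$ into $a$, so that now $\|a\|_2\le9\sqrt t$. Then $S(x^0+a)-S(x^0)\in K\sqrt t\,B_2$. By~\eqref{eq:incr}, $z=S(x)-S(x^0+a)$ satisfies $\sum_j\{|z_j|+N_j(|z_j|)\}\le Kt$. Convexity of the $N_j$ shows that $S(x)-S(x^0)\in K(t/n)\mathcal B$.

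Arguing in the same way for $-u$, we get $\gamma(|u-m|>Kt/n)\le4e^{-t}$ for all $t\ge n$. Hence $E_\gamma e^{cn|u-m|}\le K^n$. The entropy inequality and Lemma~\ref{lem:kl} give $E_{\bar\mu}|u-m|\le K$.

(b) The indices with $\ell_j\le1$ are covered by Lemma~\ref{lem:prior}(b). Write $v=a_0(a+b)$, with $a$ and $b$ in the two summands of~$\mathcal B$. Let $\ell_j>1$ and $y=|v_j|/(2a_0)$. Then $y\le\ell_j$ and $y\le\max(|a_j|,|b_j|)$. We use Lemma~\ref{lem:prior}(b) in each of three cases.
If $y\le|a_j|$, then $y^2J_j(\ell_j)\le12a_j^2$.
If $y\le\min(|b_j|,1)$, then $y^2J_j(\ell_j)\le12|b_j|$.
If $1<y\le|b_j|$, then $y^2J_j(\ell_j)\le y^2J_j(y)\le9|b_j|+4N_j(|b_j|)$.
Summing over $j$ proves the claim.
\end{proof}

\section{Upper Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
It suffices to show that
\begin{equation}\label{eq:L1}
E_\mu H\le K\,E_\mu|\nabla H|_*
\end{equation}
for every bounded $C^1$ function $H\ge0$ with $\mu(H>0)\le1/2$. Indeed, take $H=(h-m)_\pm^2$, where $m$ is a median of~$h$. The Cauchy--Schwarz inequality then gives $E_\mu(h-m)_\pm^2\le KE_\mu|\nabla h|_*^2$.

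Apply Lemma~\ref{lem:needle} to $\bar\mu$, with the norm of Lemma~\ref{lem:norm} and $g(\ell)=E_\mu(H\mid\ell)-E_\mu H$. Extend each needle to a law $\mu_\alpha$ of $(\ell,\rho)$ by drawing $\rho$ from $\mu(\rho\mid\ell)$. Then $\mu=\int\mu_\alpha\,Q(d\alpha)$, and $E_{\mu_\alpha}H=E_\mu H$ for almost every~$\alpha$.

By Lemma~\ref{lem:norm}(a), the function $u$ from Lemma~\ref{lem:needle} satisfies $E_\mu|u-a|\le K_0$ for some $a$ and a universal~$K_0$. Call $\alpha$ \emph{good} if
\[
\mu_\alpha(H>0)\le3/4\qquad\text{and}\qquad E_{\mu_\alpha}|u-a|\le6K_0 .
\]
By Markov's inequality, the good set has $Q$-measure at least $1-\frac23-\frac16=\frac16$. It is therefore enough to prove that
\begin{equation}\label{eq:good}
\dev_{\mu_\alpha}(H)\le K\,E_{\mu_\alpha}|\nabla H|_*\qquad\text{for good }\alpha .
\end{equation}
For then \eqref{eq:dev} gives $E_\mu H=E_{\mu_\alpha}H\le KE_{\mu_\alpha}|\nabla H|_*$, and integration over the good set gives~\eqref{eq:L1}.

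If the needle is a point mass, \eqref{eq:good} is the last assertion of Lemma~\ref{lem:2d}. Otherwise let $\ell(t)=\ell_\alpha+t\theta$ be its line. Let $q(t)=\bar\mu(\ell(t))j_\alpha(t)$ be its density, which is log-concave, and let $s$ be the local scale. Fix $t$ in the interior of the support, and put $\ell=\ell(t)$ and $v=s(t)\theta/6$. We bound $v$ in two ways.

First, $u(\ell(t))-t$ is constant and $\|\theta\|=1$. So Lemma~\ref{lem:1d}(b) gives $\|v\|\le4K_0$.

Second, Lemma~\ref{lem:1d}(a) shows that $\ell\pm2v$ lie in the orthant, so $|v_j|\le\ell_j/2$. It also shows that $q(t\pm s(t)/6)\ge q(t)/2$. Now $q$ is the product of $\prod_j\ell_j(t)$, of $G(\ell(t))$, and of a log-concave function of~$t$, because each $\gamma_j(x)/x$ is log-concave. Lemma~\ref{lem:doubling} therefore yields
\[
\frac14\le\frac{q(t+s(t)/6)\,q(t-s(t)/6)}{q(t)^2}\le K^n\prod_j\Big(1-\frac{v_j^2}{\ell_j^2}\Big).
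\]
Hence $\sum_jv_j^2/\ell_j^2\le Kn$.

By Lemma~\ref{lem:norm}(b), these two bounds imply that $s(t)^2\sum_j\theta_j^2J_j(\ell_j(t))\le Kn$ for every~$t$. By the Cauchy--Schwarz inequality, $s(t)\,|\partial_tH(\ell(t),\rho)|\le K|\nabla H|_*$. Finally, $\mu_\alpha$ has density $\mu(\ell(t),\rho)j_\alpha(t)$. This is $\rho^{n-1}$ times a log-concave function, and its $t$-marginal is~$q$. Lemma~\ref{lem:2d} now gives~\eqref{eq:good}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
All expectations and $L^2$ norms refer to the posterior of $(\beta,\sigma^2,\tau,\ell)$. Let $f(\beta,\sigma^2,\tau)$ be bounded with mean zero; such functions are dense in $L_0^2(\pi)$. Put
\[
f_1(\beta,\tau)=P_\sigma f,\qquad g(\tau,\rho)=P_\beta f_1,\qquad h(\ell,\rho)=E(g\mid\ell,\rho).
\]
The law of $\tau$ given $(\ell,\phi,\rho)$ depends only on~$\ell$. Hence $F_3f=E(g\mid\phi,\rho)=E(h\mid\phi,\rho)$, and $\|F_3f\|\le\|h\|$. The function $h$ is bounded and has mean zero. It is $C^1$, by dominated convergence applied to the explicit conditional densities.

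Given $(\ell,\rho)$, the derivative $\partial_{\ell_j}h$ is the covariance of $g$ with the score $-\ell_j\{1/\tau_j-w_j(\ell_j)\}$. These $p$ scores are conditionally independent and centered, with variances at most $J_j(\ell_j)$ by Lemma~\ref{lem:prior}(c). Bessel's inequality gives
\[
E\sum_j\frac{(\partial_{\ell_j}h)^2}{J_j(\ell_j)}\le E\var(g\mid\ell,\rho)=\|g\|^2-\|h\|^2 .
\]
Given $(\tau,\rho)$, we have $\beta\sim N_p(\tilde\beta_\tau,\rho^{-2}A_\tau^{-1})$. The score for $\log\rho$ is $p$ minus a $\chi^2_p$ variable, so $(\rho\,\partial_\rho g)^2\le2p\var(f_1\mid\tau,\rho)$. Since the law of $\tau$ given $(\ell,\rho)$ does not involve $\rho$, we have $\partial_\rho h=E(\partial_\rho g\mid\ell,\rho)$. Therefore
\[
E(\rho\,\partial_\rho h)^2\le2p\,(\|f_1\|^2-\|g\|^2).
\]
Theorem~\ref{thm:poincare} and $\|h\|\le\|g\|\le\|f_1\|\le\|f\|$ now give
\[
\|h\|^2\le K\Big\{n(\|g\|^2-\|h\|^2)+\frac{2p}n(\|f_1\|^2-\|g\|^2)\Big\}\le K\Big(n+\frac pn\Big)(\|f\|^2-\|h\|^2).
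\]
Rearranging proves the bound on $\|F_3\|$.

For $F_2$, take $g=P_{\beta\sigma}f$, which depends only on~$\tau$. Then $\partial_\rho h=0$, and the same argument gives $\|F_2f\|\le\|h\|$ and $\|h\|^2\le Kn(\|f\|^2-\|h\|^2)$.
\end{proof}

\section{Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Given $\tau$, the variable $\sigma^2$ is inverse gamma with shape $n/2$ and bounded scale, so $E\sigma^4<\infty$. Given $(\beta,\tau)$, it is inverse gamma with shape $(n+p)/2$. The variance of an inverse gamma variable of shape $a>2$ is its second moment divided by $a-1$. Therefore
\[
E\var(\sigma^2\mid\beta,\tau)=\frac{2E\sigma^4}{n+p-2},\qquad
\var(\sigma^2)\ge E\var(\sigma^2\mid\tau)=\frac{2E\sigma^4}{n-2}.
\]
Let $f$ be the standardized version of $\sigma^2$. Then $P_\tau f=P_\beta f=f$, and $\|f-P_\sigma f\|^2\le(n-2)/(n+p-2)$. Thus
\[
\langle f,F_3f\rangle=\langle f,P_\sigma f\rangle=1-\|f-P_\sigma f\|^2\ge\frac p{n+p-2}.
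\]
Lemma~\ref{lem:proj} gives the bound on~$T_3$.

As observed by \citet{rs}, $\sigma_k^2=(\sigma_{k-1}^2W_k+C_{\tau_k})/V_k$, where the $W_k\sim\chi_p^2$ and $V_k\sim\chi^2_{n+p}$ are independent of each other and of the initial state. In particular $\sigma_k^2\ge\sigma_0^2\prod_{i\le k}W_i/V_i$. For $A=\{\sigma^2\ge t\}$ this implies
\[
\pi(A)\,P\Big(\prod_{i\le k}W_i/V_i\ge1\Big)\le P(\sigma_0^2\ge t,\ \sigma_k^2\ge t)\le\pi(A)^2+\|F_3^k\|\,\pi(A).
\]
Divide by $\pi(A)>0$, let $t\to\infty$, and apply Cram\'er's theorem. We obtain
\[
r_3\ge\inf_{b\ge0}E(W_1/V_1)^b=\inf_{0\le b<(n+p)/2}\frac{\Gamma(\frac p2+b)\Gamma(\frac{n+p}2-b)}{\Gamma(\frac p2)\Gamma(\frac{n+p}2)}
=\frac{\Gamma(\frac p2+\frac n4)^2}{\Gamma(\frac p2)\Gamma(\frac p2+\frac n2)} .
\]
On $[p/2,\infty)$ we have $(\log\Gamma)''\le2/p+4/p^2\le6/p$. The last ratio is therefore at least $\exp\{-(n/4)^2\cdot6/p\}\ge e^{-n^2/(2p)}$.
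\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Rescale so that the penalty is $1$, and put $b=\lambda/\|Y\|_2^2\le1$. Let $S=\tau_1+\tau_2$ and $B=\tau_1/S$. The posterior density of $\tau$ relative to its prior is proportional to $(\det M_\tau)^{-1/2}C_\tau^{-n/2}$, and hence to $(S+b)^{(n-1)/2}$. So $B$ is uniform on $(0,1)$, and $S$ has density proportional to $S(S+b)^{(n-1)/2}e^{-S/2}$. By monotone likelihood ratios, $S$ is stochastically smaller than $\chi^2_{n+3}$, and $S+b$ is stochastically larger than $\chi^2_{n+1}$. Thus $ES\le n+3$, and Chebyshev's inequality gives $P(S\le n/2)\le8(n+1)/n^2$.

Given $(\beta,\sigma^2)$, the reciprocal inverse Gaussian variable $\tau_j$ has mean $|\phi_j|+1$ and variance $|\phi_j|+2$. Hence $E(\tau_j-|\phi_j|)^2=E\tau_j+2$. Put $B'=|\phi_1|/(|\phi_1|+|\phi_2|)$. Then $|B-B'|\le\max_{j\le2}\big|\tau_j-|\phi_j|\big|/S$, and so
\[
E\var(B\mid\beta,\sigma^2)\le E(B-B')^2\le\frac{8(n+1)}{n^2}+\frac{4(n+7)}{n^2}\le\frac{48}n .
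\]
The function $f=\sqrt{12}\,(B-\frac12)$ has norm~$1$ and is fixed by $P_\beta$, $P_\sigma$ and $P_{\beta\sigma}$. It satisfies $\|f-P_\tau f\|^2\le576/n$. Lemma~\ref{lem:proj} gives the bounds on $T_2$ and~$T_3$. Finally, $r_2$ is the norm of the self-adjoint operator $P_{\beta\sigma}P_\tau P_{\beta\sigma}$. Hence $r_2\ge\langle f,P_\tau f\rangle\ge1-576/n$.
\end{proof}

\section{Convergence in Total Variation}

\begin{proof}[Proof of Corollary~\ref{cor:tv}]
Let $\Xi(\tau)=(\det M_\tau)^{-1/2}C_\tau^{-n/2}$. The posterior density of $\tau$ relative to its prior is $\Xi/E_\Pi\Xi$.

(a) By~\eqref{eq:tv} and Theorem~\ref{thm:upper}, it suffices to show that the law after one iteration has a square-integrable density relative to the posterior. Since no coordinate of $\beta_0$ vanishes, the law of the first draw of $\tau$ has a bounded density relative to the prior. For the two-step sampler, the squared norm is thus at most a constant times $E_\Pi(1/\Xi)$. For the three-step sampler, the integrand has the additional factor
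\[
\int\frac{\pi(\beta\mid\sigma_0^2,\tau,Y)^2}{\pi(\beta\mid\tau,Y)}\,d\beta
=\mathrm{const}\cdot C_\tau^{-n/2}\int e^{-\|z\|_2^2/\sigma_0^2}\,(C_\tau+\|z\|_2^2)^{(n+p)/2}\,dz ,
\]
where $z=A_\tau^{1/2}(\beta-\tilde\beta_\tau)$. As $C_\tau\le\|Y\|_2^2$, in both cases the squared norm is at most a constant times $E_\Pi(\det M_\tau)^{1/2}$. This is finite by Lemma~\ref{lem:prior}(a).

(b) Let $z=M_{\mathbf1}^{-1}Y$. The Cauchy--Schwarz inequality gives $C_{\mathbf1}/C_\tau\le z^TM_\tau z/z^TM_{\mathbf1}z$. The right side is a convex combination of $1,\tau_1,\dots,\tau_p$. By H\"older's inequality, \eqref{eq:lev} and Lemma~\ref{lem:prior}(a),
\[
E_\Pi\Xi\le\big\{E_\Pi(\det M_\tau)^{-3/4}\big\}^{2/3}\big\{E_\Pi C_\tau^{-3n/2}\big\}^{1/3}\le(Kn)^n\,\Xi(\mathbf1).
\]
Put $\vartheta=(c\varepsilon/n)^{4/3}$ for a sufficiently small~$c$. By Lemma~\ref{lem:prior}(a) and Markov's inequality, the event
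\[
\mathcal A=\Big\{\sum_{j:\tau_j<\vartheta}\omega_j\le\tfrac12,\quad \tr(M_{\mathbf1}^{-1}M_\tau)\le Kn/\varepsilon\Big\}
\]
has prior probability at least $1-\varepsilon/2$. On $\mathcal A$, the first condition gives $\sum_{j:\tau_j<\vartheta}X_jX_j^T\preceq M_{\mathbf1}/2$. Hence $M_\tau\succeq(\vartheta/2)M_{\mathbf1}$ and $C_\tau\le2C_{\mathbf1}/\vartheta$. The second condition and the arithmetic--geometric mean inequality give $\det M_\tau\le(K/\varepsilon)^n\det M_{\mathbf1}$.

It follows that the initial law, conditioned on $\mathcal A$, has density at most $(Kn/\varepsilon)^{Kn}$ relative to the posterior. Conditioning changes that law by at most $\varepsilon/2$ in total variation. The result now follows from~\eqref{eq:tv} and Theorem~\ref{thm:upper}.
\end{proof}

\end{document}
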